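\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\title[Uniqueness of the measure of full dimension]{A short proof of the uniqueness of the measure of full dimension near Sierpinski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Luzia: a horizontally affine non-linear Lalley--Gatzouras carpet close to a general Sierpinski carpet has exactly one ergodic measure of full dimension, and this measure varies continuously with the carpet. Each such measure is determined by a critical point of a pressure function of two variables, and a $2\times2$ determinant rules out a second critical point. The Sierpinski carpet need not be non-trivial.
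\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a mixing $\mathrm C^{1+\alpha}$ conformal repeller, exactly one ergodic measure has the Hausdorff dimension of the whole set, namely the equilibrium state given by Bowen's equation. Without conformality, the dimension of a measure is a sum of several ratios of entropies to Lyapunov exponents, and such a sum can have more than one maximizer.

For the general Sierpinski carpets of Bedford \cite{Be} and McMullen \cite{Mc} the exponents are constant, and Kenyon and Peres \cite{KP} proved uniqueness. Lalley and Gatzouras \cite{LG} found a measure of full dimension on a wider class of self-affine carpets, but Barral and Feng \cite{BF1} showed that some of these carry two. For non-linear carpets, Luzia established the variational principle for dimension \cite{L1} and the existence of a maximizing ergodic measure \cite{L2}. In \cite{L3} he proved that uniqueness survives small perturbations of a non-trivial general Sierpinski carpet within the class $\mathcal L$ of non-linear carpets whose maps are affine on horizontal lines (see Section \ref{s2}). We reprove that result, \cite[Theorem 2]{L3}, without the non-triviality assumption.

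\begin{theorem}\label{main}
The class $\mathcal L$ has an open subset $\mathcal U$ with the following properties.
\begin{enumerate}[(i)]
\item Every general Sierpinski carpet in $\mathcal L$, non-trivial or not, lies in $\mathcal U$.
\item Each $K\in\mathcal U$ carries exactly one ergodic measure of full dimension, $\mu_K$.
\item The measure $\mu_K$ depends continuously on $K\in\mathcal U$ in the weak$^*$ topology.
\end{enumerate}
\end{theorem}

The proof uses a pressure function $q(t,\beta)$ introduced in \cite{L2}. In \cite{L2,L3} the equation $\partial_\beta q=0$ is solved for $\beta=\beta(t)$, and the goal is the strict concavity of $t\mapsto q(t,\beta(t))$. This requires keeping $t$ away from the ends of the interval on which $\beta(t)$ exists, estimating four terms of a second derivative, and checking that all the bounds are stable under perturbation. It also draws on the thermodynamic formalism of fibred systems \cite{DG,DGH}.

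Here $t$ and $\beta$ remain independent. Differentiating the dimension along segments of measures shows that every maximizer comes from a critical point of $q$. For a Sierpinski carpet, $\partial_{tt}q$ vanishes and $\partial_{t\beta}q$ is a non-zero constant. The gradient of $q$ is therefore injective on the relevant rectangle, for this carpet and for all nearby ones. The only thermodynamic input is the classical theory of H\"older potentials on a full shift.

Passing from a non-linear variational problem to a linear one is a familiar device; compare Barreira and Wolf \cite{BW} and Buzzi, Kloeckner and Leplaideur \cite{BKL}. The linear problem we reach is a weighted variational problem of the kind studied in \cite{BF2}, and the value of $\beta$ at a maximizer was already identified in \cite[Proposition 5]{L3}.

Section \ref{s2} describes the carpets and recalls the dimension formula. Section \ref{s3} characterizes the maximizers and gives a criterion for uniqueness, which is verified in Section \ref{s4}. The dimension formula is taken from \cite{L1,L2}, as it is in \cite{L3}. Since those papers state it for $\mathrm C^2$ maps of the torus, an appendix proves it for $\mathcal L$.

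\section{Horizontally affine Lalley--Gatzouras carpets}\label{s2}

\subsection{Definition}
Fix $\alpha\in(0,1]$ and an alphabet $\mathcal I=\{(i,j): 1\le i\le m,\ 1\le j\le m_i\}$. A carpet $K\in\mathcal L$ is a family of $\mathrm C^{1+\alpha}$ maps of $[0,1]^2$ into itself,
\[
 f_{ij}(x,y)=\bigl(a_{ij}(y)x+c_{ij}(y),\,b_i(y)\bigr),\qquad (i,j)\in\mathcal I,
\]
such that
\begin{itemize}
\item $0<|a_{ij}(y)|<|b_i'(y)|<1$ for all $i,j,y$;
\item the intervals $b_i([0,1])$ are pairwise disjoint, and so are, for fixed $i$ and $y$, the intervals $a_{ij}(y)[0,1]+c_{ij}(y)$.
\end{itemize}
We give $\mathcal L$ the $\mathrm C^{1+\alpha}$ topology. The carpet is a \emph{general Sierpinski carpet} if the $c_{ij}$ are constant, $a_{ij}\equiv a$ and $b_i'\equiv b$, with $0<a<b<1$. It is called \emph{non-trivial} in \cite{L3} if, in addition, the $m_i$ are at least $2$ and not all equal.

Let $T$ and $S$ be the shifts on $X=\mathcal I^{\mathbb N}$ and $Y=\{1,\dots,m\}^{\mathbb N}$. We write $\omega=(i_1,j_1)(i_2,j_2)\ldots\in X$ and $\eta=\pi(\omega)=i_1i_2\ldots\in Y$. For small $\varepsilon$, the maps $f_{ij}$ contract the norm $\varepsilon|x|+|y|$, uniformly for all carpets near a given one. Hence the coding map
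\[
 \Pi(\omega)=\lim_{n\to\infty}f_{i_1j_1}\circ\dots\circ f_{i_nj_n}(0,0)
\]
exists and depends continuously on $K$ in the uniform norm. The sets $f_{ij}([0,1]^2)$ are disjoint, so $\Pi$ is a homeomorphism onto the attractor $\Lambda$. An ergodic measure on $\Lambda$ is the image $\Pi_*\mu$ of an ergodic $T$-invariant measure $\mu$. It has \emph{full dimension} if $\hd\Pi_*\mu=\hd\Lambda$.

\subsection{Hausdorff dimension}
The second coordinate of $\Pi(\omega)$ is a function $y(\eta)$ of $\eta$ alone. Put
\[
 \psi(\eta)=-\log|b_{i_1}'(y(S\eta))|,\qquad
 \varphi(\omega)=\varphi(j_1,\eta)=-\log|a_{i_1j_1}(y(S\eta))|.
\]
These functions are H\"older continuous, satisfy $0<\psi\circ\pi<\varphi$, and depend continuously on $K$ in the uniform norm.

Let $\M(T)$ and $\M(S)$ be the spaces of invariant probability measures. For $\mu\in\M(T)$ and $\nu=\pi_*\mu$, define
\[
 u=h_\nu(S),\qquad v=h_\mu(T)-h_\nu(S),\qquad
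 \chi=\int\psi\,d\nu,\qquad \lambda=\int\varphi\,d\mu .
\]
All four are affine functions of $\mu$, with $u,v\ge0$ and $0<\chi<\lambda$. Set
\begin{equation}\label{D}
 D(\mu)=\frac u\chi+\frac v\lambda
 =\frac{h_\mu(T)}{\lambda}+\Bigl(\frac1\chi-\frac1\lambda\Bigr)h_\nu(S),
 \qquad d=\sup_{\M(T)}D .
\end{equation}

\begin{theorem}[\cite{L1,L2}; see the appendix]\label{dim}
Let $K\in\mathcal L$. Then $\hd\Pi_*\mu=D(\mu)$ for every ergodic $\mu$, and $\hd\Lambda=d$.
\end{theorem}

Entropy on a full shift is upper semicontinuous, and it enters the last expression for $D$ with positive continuous coefficients. So $D$ is upper semicontinuous and attains the value $d$, as observed for locally constant potentials in \cite{BF1}. We call a measure with $D(\mu)=d$ a \emph{maximizer}.

\section{Measures of maximal dimension}\label{s3}

\subsection{Characterization}
For $0<\theta<1$ and $Z=X$ or $Y$, let $\F_\theta(Z)$ be the Banach algebra of real functions with finite norm
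\[
 \|g\|_\theta=\|g\|_\infty+\sup_{n\ge0}\ \sup\bigl\{\theta^{-n}|g(z)-g(z')| : z,z'\text{ share their first $n$ symbols}\bigr\}.
\]
We use two classical facts \cite{Bo,PP,Ru}. First, for $g\in\F_\theta(Y)$ the pressure
\[
 P(g)=\max_{\nu\in\M(S)}\Bigl\{h_\nu(S)+\int g\,d\nu\Bigr\}
\]
is attained at a unique measure $\nu_g$, the equilibrium state of $g$. Second, $P$ is real-analytic on $\F_\theta(Y)$, and its derivative at $g$ is integration against $\nu_g$.

For $t\in\mathbb R$, let
\[
 A_t(\eta)=\sum_{j=1}^{m_{i_1}}e^{-t\varphi(j,\eta)},\qquad
 p_t(j,\eta)=\frac{e^{-t\varphi(j,\eta)}}{A_t(\eta)} .
\]
The \emph{$t$-lift} of $\nu\in\M(S)$ is the measure $\nu^t\in\M(T)$ obtained by drawing $\eta$ from $\nu$ and then drawing $j_1,j_2,\dots$ independently, $j_l$ with law $p_t(\cdot,S^{l-1}\eta)$. The next lemma is an explicit case of the relativized variational principle \cite{LW}.

\begin{lemma}\label{fibre}
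If $\mu\in\M(T)$ and $\nu=\pi_*\mu$, then $v-t\lambda\le\int\log A_t\,d\nu$, with equality if and only if $\mu=\nu^t$.
\end{lemma}

\begin{proof}
The conditional entropies $H_n=H_\mu(j_1,\dots,j_n\mid\eta)$ are subadditive, and the Abramov--Rokhlin formula (see \cite{LW}) gives $v=\lim H_n/n=\inf H_n/n$. Given $\eta$, take the relative entropy of the law of $(j_1,\dots,j_n)$ under $\mu$ with respect to its law under $\nu^t$. The $\nu$-average of this quantity is
\[
 E_n=-H_n+n\Bigl(t\lambda+\int\log A_t\,d\nu\Bigr)\ge0 .
\]
Thus $\int\log A_t\,d\nu-(v-t\lambda)=\sup_nE_n/n\ge0$. Equality means that every $E_n$ vanishes, that is, $\mu=\nu^t$.
\end{proof}

Now define
\begin{equation}\label{q}
 \Phi_{t,\beta}=(t-d)\psi+\beta\log A_t,\qquad q(t,\beta)=P(\Phi_{t,\beta}).
\end{equation}
Choose $\theta$ so that $\psi\in\F_\theta(Y)$ and $\varphi\in\F_\theta(X)$. The exponential is a smooth map of the algebra $\F_\theta(Y)$, and the logarithm is smooth on its strictly positive elements. Hence $q$ is smooth. We denote its partial derivatives by subscripts.

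\begin{proposition}\label{char}
Let $\mu$ be a maximizer, and put $t=v/\lambda\in[0,d]$ and $\beta=\chi/\lambda\in(0,1)$. Then $\mu$ is ergodic, it is the $t$-lift of the equilibrium state of $\Phi_{t,\beta}$, and $\nabla q(t,\beta)=0$.
\end{proposition}

\begin{proof}
Let $\mu'\in\M(T)$, and use primes for the quantities attached to $\mu'$. Since $u,v,\chi,\lambda$ are affine and $u/\chi=d-t$,
\[
 \chi\,\frac{\partial}{\partial s}\Big|_{s=0}D\bigl((1-s)\mu+s\mu'\bigr)
 =u'+(t-d)\chi'+\beta(v'-t\lambda')=:L(\mu').
\]
As $\mu$ maximizes $D$, we have $L(\mu')\le0=L(\mu)$. So $\mu$ also maximizes the affine function $L$. On the other hand, Lemma \ref{fibre} gives
\[
 L(\mu')\le h_{\nu'}(S)+\int\Phi_{t,\beta}\,d\nu'\le q(t,\beta).
\]
Because $\beta>0$, both inequalities are equalities exactly when $\mu'$ is the $t$-lift of the equilibrium state of $\Phi_{t,\beta}$. This lift is therefore the only maximum point of $L$, and it equals $\mu$. The unique maximum point of an affine function is an extreme point, so $\mu$ is ergodic.

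Finally, $\partial_t\log A_t(\eta)=-\sum_jp_t(j,\eta)\varphi(j,\eta)$, and the $\nu$-integral of this function is $-\lambda$ because $\mu=\nu^t$. The formula for the derivative of $P$ and the equality case of Lemma \ref{fibre} now give
\[
 q_t(t,\beta)=\chi-\beta\lambda=0,\qquad
 q_\beta(t,\beta)=\int\log A_t\,d\nu=v-t\lambda=0. \qedhere
\]
\end{proof}

By Proposition \ref{char} and Theorem \ref{dim}, the ergodic measures of full dimension are precisely the images under $\Pi$ of the maximizers. Also $d\le2$, so the point $(t,\beta)$ attached to any maximizer lies in the rectangle $R=[0,2]\times[0,1]$.

\subsection{A criterion for uniqueness}

\begin{proposition}\label{crit}
The maximizer is unique whenever
\begin{equation}\label{hess}
 \max_R|q_{tt}|\cdot\max_R|q_{\beta\beta}|<\min_R\,(q_{t\beta})^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $z,z'\in R$ we have $\nabla q(z)-\nabla q(z')=H(z-z')$, where $H$ is the average of the Hessian of $q$ over the segment from $z'$ to $z$. By \eqref{hess}, $q_{t\beta}$ has constant sign on $R$, so $H_{12}^2\ge\min_R(q_{t\beta})^2>H_{11}H_{22}$. Thus $H$ is invertible, and $q$ has at most one critical point in $R$. By Proposition \ref{char}, that point determines the maximizer.
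\end{proof}

\section{The measure of full dimension near a Sierpinski carpet}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Let $K^\circ$ be a general Sierpinski carpet. Its potentials are the constants $\psi^\circ=-\log b$ and $\varphi^\circ=-\log a$. For the moment, treat $d$ in \eqref{q} as a free parameter in $[0,2]$. For $K^\circ$ we have $A_t=m_{i_1}e^{-t\varphi^\circ}$, and therefore
\[
 q(t,\beta)=(t-d)\psi^\circ-\beta t\varphi^\circ+\log\sum_{i=1}^m m_i^\beta .
\]
So $q_{tt}=0$ and $q_{t\beta}=-\varphi^\circ\ne0$, and \eqref{hess} holds for every $d$.

Fix $r\in(b,1)$ and put $\theta=r^\alpha$. If $K$ is close to $K^\circ$, then $|b_i'|\le r$, so $|y(\eta)-y(\eta')|\le r^n$ whenever $\eta$ and $\eta'$ share their first $n$ symbols. As $K\to K^\circ$, the functions $\log|b_i'|$ and $\log|a_{ij}|$ tend to $\log b$ and $\log a$ in $\mathrm C^\alpha$. Consequently
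\[
 \|\psi-\psi^\circ\|_\theta+\|\varphi-\varphi^\circ\|_\theta\longrightarrow0 .
\]
The expression $P\bigl((t-d)\psi+\beta\log A_t\bigr)$ is jointly smooth in $(\psi,\varphi,d,t,\beta)$, being a composition of sums, products, $\exp$, $\log$ and $P$. Here $\psi$ ranges over $\F_\theta(Y)$, and $\varphi$ over the functions in $\F_\theta(X)$ that depend only on $(j_1,\eta)$. By compactness of $[0,2]\times R$, the second derivatives of $q$ converge to those for $K^\circ$, uniformly in $(d,t,\beta)$.

Hence \eqref{hess} holds for all $d\in[0,2]$ and all $K$ in an open neighbourhood of $K^\circ$. By Proposition \ref{crit}, each such $K$ has exactly one maximizer. Taking for $\mathcal U$ the union of these neighbourhoods proves (i) and (ii).

\emph{Continuity.} Let $K_n\to K$ in $\mathcal U$, with functionals $D_n,D$, maximizers $\mu_n,\mu$ and coding maps $\Pi_n,\Pi$. The potentials converge uniformly and entropy is bounded, so $D_n\to D$ uniformly on $\M(T)$. Therefore $D(\mu_n)\to\max D$. By upper semicontinuity, every limit point of $(\mu_n)$ maximizes $D$ and so equals $\mu$. Thus $\mu_n\to\mu$. Since $\Pi_n\to\Pi$ uniformly, $\mu_{K_n}=(\Pi_n)_*\mu_n\to\Pi_*\mu=\mu_K$, which is (iii).
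\end{proof}

\begin{rem}
Along the curve $\beta(t)$ used in \cite{L3}, the second derivative of $q$ equals $(q_{tt}q_{\beta\beta}-q_{t\beta}^2)/q_{\beta\beta}$. For a Sierpinski carpet the denominator vanishes when the $m_i$ are all equal, whereas the numerator is always $-(\log a)^2$. Working with the numerator alone is what removes the non-triviality assumption.
\end{rem}

\appendix
\section{The dimension formula}

We prove Theorem \ref{dim} by the method of approximate squares, following the ideas of \cite{Mc,LG,KP,L1}. From Section \ref{s3} we use only Lemma \ref{fibre} and Proposition \ref{char}, whose proofs do not involve Theorem \ref{dim}. Write $\psi_n=\psi_n(\eta)$ and $\varphi_k=\varphi_k(\omega)$ for Birkhoff sums, and $\asymp$ for equality up to factors bounded away from $0$ and $\infty$. For $k\le n$, let $Q_{k,n}(\omega)$ be the set of sequences that share $i_1,\dots,i_n$ and $j_1,\dots,j_k$ with $\omega$.

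\subsection*{Approximate squares}
Let $F=(F_1,F_2)=f_{i_1j_1}\circ\dots\circ f_{i_kj_k}$. Bounded distortion gives $|\partial_xF_1|\asymp e^{-\varphi_k}$ and $|F_2'|\asymp e^{-\psi_k}$. The ratio $\tau=\sup|\partial_yF_1/F_2'|$ is bounded independently of the word, as in \cite[Section 2.2]{L3}. Indeed, composing on the left with one more map replaces $\tau$ by at most $\rho\tau+M$, where $\rho=\max|a_{ij}/b_i'|<1$ and $M$ is a constant. It follows that
\[
 |F(x,y)-F(x',y')|\asymp e^{-\varphi_k}|x-x'|+e^{-\psi_k}|y-y'| .
\]
Suppose that the longest common prefix of $\omega$ and $\omega'$ has length $k$, and that of $\eta$ and $\eta'$ has length $n\in[k,\infty]$. Apply the estimate to $(x,y)=\Pi(T^k\omega)$ and $(x',y')=\Pi(T^k\omega')$. By the disjointness assumptions, $|x-x'|+|y-y'|\asymp1$ and $e^{-\psi_k}|y-y'|\asymp e^{-\psi_n}$. Since $\varphi_k\ge\psi_k$, we obtain $|\Pi\omega-\Pi\omega'|\asymp e^{-\varphi_k}+e^{-\psi_n}$. Hence there is $C>0$ such that, for all $\omega$ and all $k\le n$,
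\begin{equation}\label{sq}
 \Lambda\cap B\bigl(\Pi\omega,C^{-1}e^{-\max(\varphi_k,\psi_n)}\bigr)
 \subset\Pi\bigl(Q_{k,n}(\omega)\bigr)\subset
 B\bigl(\Pi\omega,Ce^{-\min(\varphi_k,\psi_n)}\bigr).
\end{equation}

\subsection*{Ergodic measures}
The weighted Shannon--McMillan--Breiman theorem \cite[Proposition A.2]{FH} states that, for ergodic $\mu$ and $0<s_1\le s_2$,
\[
 -\frac1N\log\mu\bigl(Q_{\lceil s_1N\rceil,\lceil s_2N\rceil}(\omega)\bigr)
 \longrightarrow s_1h_\mu(T)+(s_2-s_1)h_\nu(S)\qquad\text{$\mu$-a.e.}
\]
Take $s_1=1/\lambda$ and $s_2=1/\chi$. The limit is then $D(\mu)$, and by Birkhoff's theorem both radii in \eqref{sq} are $e^{-N+o(N)}$. So $\Pi_*\mu$ has local dimension $D(\mu)$ almost everywhere, and $\hd\Pi_*\mu=D(\mu)$. Applied to a maximizer, this also gives $\hd\Lambda\ge d$.

\subsection*{The upper bound}
Fix $\varepsilon>0$. For $t\ge0$ let $g_n=\sum_{l<n}\log A_t(S^l\eta)$, and define
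\[
 Y_t=\Bigl\{\eta: 0\le\liminf_{n\to\infty} g_n/n<\varepsilon\Bigr\}.
\]
For each $\eta$, this lower limit is a Lipschitz decreasing function of $t$, non-negative at $0$ and tending to $-\infty$. Hence the sets $Y_t$ with rational $t\ge0$ cover $Y$. Fix one such $t$.

If $\int\log A_t\,d\nu\ge0$, then the lift $\nu^t$ has $v\ge t\lambda$ by Lemma \ref{fibre}. Its dimension $D(\nu^t)$ is at most $d$, so $h_\nu(S)+(t-d)\int\psi\,d\nu\le0$. The function $h_\nu(S)+\int\Phi_{t,\beta}\,d\nu$ is affine in $\beta$, and it is affine and upper semicontinuous in $\nu$ on the compact convex set $\M(S)$. The minimax theorem \cite{Si} therefore gives
\[
 \inf_{\beta\ge0}q(t,\beta)=\sup_{\nu}\,\inf_{\beta\ge0}\Bigl\{h_\nu(S)+\int\Phi_{t,\beta}\,d\nu\Bigr\}\le0 .
\]
Choose $\beta\ge0$ with $q(t,\beta)\le\varepsilon$, and let $\nu$ be the equilibrium state of $\Phi_{t,\beta}$. The Gibbs property \cite{Bo} and bounded distortion give, for $k\le n$,
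\[
 \nu[i_1\dots i_n]\asymp e^{(t-d)\psi_n+\beta g_n-nq(t,\beta)},\qquad
 \nu^t\bigl(Q_{k,n}(\omega)\bigr)\asymp\nu[i_1\dots i_n]\,e^{-t\varphi_k-g_k}.
\]
Let $\omega\in\pi^{-1}Y_t$. There are infinitely many $k$ with $g_k<\varepsilon k$. For each of them, let $n$ be the least integer with $\psi_n\ge\varphi_k$. Then $n\ge k$, $\psi_n=\varphi_k+O(1)$ and $g_n\ge-o(n)$, so
\[
 -\log\nu^t\bigl(Q_{k,n}(\omega)\bigr)
 \le d\varphi_k+g_k-\beta g_n+\varepsilon n+O(1)
 \le d\varphi_k+2\varepsilon n+o(n).
\]
By \eqref{sq}, the lower local dimension of $\Pi_*\nu^t$ is at most $d+2\varepsilon/\min\psi$ at every point of $\Pi(\pi^{-1}Y_t)$. The same number then bounds the Hausdorff dimension of this set \cite[Proposition 2.3]{Fa}. Taking the union over rational $t$ and letting $\varepsilon\to0$ yields $\hd\Lambda\le d$. \qed

\begin{thebibliography}{99}
\bibitem{BF1} J. Barral and D.-J. Feng, \emph{Non-uniqueness of ergodic measures with full Hausdorff dimensions on a Gatzouras--Lalley carpet}, Nonlinearity \textbf{24} (2011), 2563--2567.
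\bibitem{BF2} J. Barral and D.-J. Feng, \emph{Weighted thermodynamic formalism on subshifts and applications}, Asian J. Math. \textbf{16} (2012), 319--352.
\bibitem{BW} L. Barreira and C. Wolf, \emph{Measures of maximal dimension for hyperbolic diffeomorphisms}, Comm. Math. Phys. \textbf{239} (2003), 93--113.
\bibitem{Be} T. Bedford, \emph{Crinkly curves, Markov partitions and box dimension in self-similar sets}, Ph.D. thesis, University of Warwick, 1984.
\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{BKL} J. Buzzi, B. Kloeckner and R. Leplaideur, \emph{Nonlinear thermodynamical formalism}, arXiv:2002.00576.
\bibitem{DG} M. Denker and M. Gordin, \emph{Gibbs measures for fibred systems}, Adv. Math. \textbf{148} (1999), 161--192.
\bibitem{DGH} M. Denker, M. Gordin and S.-M. Heinemann, \emph{On the relative variational principle for fibre expanding maps}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 757--782.
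\bibitem{Fa} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.
\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principle for weighted topological pressure}, J. Math. Pures Appl. \textbf{106} (2016), 411--452; arXiv:1412.0078.
\bibitem{KP} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.
\bibitem{LG} S. Lalley and D. Gatzouras, \emph{Hausdorff and box dimensions of certain self-affine fractals}, Indiana Univ. Math. J. \textbf{41} (1992), 533--568.
\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. (2) \textbf{16} (1977), 568--576.
\bibitem{L1} N. Luzia, \emph{A variational principle for the dimension for a class of non-conformal repellers}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 821--845.
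\bibitem{L2} N. Luzia, \emph{Measure of full dimension for some nonconformal repellers}, Discrete Contin. Dyn. Syst. \textbf{26} (2010), 291--302; arXiv:0705.3604.
\bibitem{L3} N. Luzia, \emph{On the uniqueness of an ergodic measure of full dimension for non-conformal repellers}, arXiv:1606.06783 (2016).
\bibitem{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.
\bibitem{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990), Chapters 3 and 4.
\bibitem{Ru} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978, Chapter 5.
\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.
\end{thebibliography}

\end{document}
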